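# Optimal stability for the inverse fragmentation problem from an arbitrary interval of sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doumic, Escobedo and Tournus proved that the whole self-similar profile of the fragmentation equation determines the division rate $\alpha x^\gamma$ and the kernel $k$, provided $k$ is regular near $0$ and $1$. They left open stability, estimation from samples, and recovery without very large sizes. We treat all three questions, with $\alpha,\gamma,k$ simultaneously unknown. The profile on any interval determines the three parameters. For kernels with bounded density near $1$, we find the exact order of the modulus of stability and of the minimax risk for each parameter. These orders depend only on whether the interval is bounded.

## 1. Introduction

A *kernel* is a finite nonnegative measure $k$ on $(0,1)$ such that $m(dz)=z\,k(dz)$ is a probability measure. A *triple* is $\theta=(\alpha,\gamma,k)$ with $\alpha,\gamma>0$. A *profile* of $\theta$ is a nonzero function $g\ge0$ with $\int_0^\infty x^pg<\infty$ for all $p\ge1$ that solves

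$$xg'(x)+(2+\alpha\gamma x^\gamma)g(x)=\alpha\gamma\int_0^1 (x/z)^\gamma g(x/z)\,\frac{k(dz)}z \tag{1}$$

in distributions on $(0,\infty)$. The profile exists and is unique up to a constant factor (Section 2). It describes the long-time behaviour of the fragmentation equation with rate $\alpha x^\gamma$ and kernel $k$ [8]. The inverse problem is to recover $\theta$ from $g$.

### Previous results

Doumic, Escobedo and Tournus [1] proved that $g$, known on all of $(0,\infty)$, determines $\theta$ if $k$ has a bounded continuous density near $0$ and near $1$. They also justified a reconstruction formula for $k$, by showing that the Mellin transform of $g$ has no zeros in a strip. Their conclusion asks for stability estimates, for a treatment of independent samples, and for a method that avoids very large sizes. The later papers [2, 3] again name severe ill-posedness and the unobservable tail as the obstacles.

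The Mellin transform of (1) is the moment recursion for exponential functionals of subordinators. The absence of zeros for general kernels follows from that theory. See Alili, Jedidi and Rivero [4], who build on work of Berg and of Hirsch and Yor, and Patie and Savov [5], who also study decay on vertical lines and analyticity. Lemma 5 below belongs to this theory and is not claimed as new.

The closest quantitative results I know assume that the exponent is given.

- Belomestny and Panov [6] observe samples from the whole law of an exponential functional. Assuming an exponential lower bound on its Mellin transform, they obtain logarithmic rates for the jump intensity and minimax rates for Sobolev Lévy densities.
- Hoang, Pham Ngoc, Rivoirard and Tran [7] estimate the kernel of a growth-fragmentation equation with known constant rates.
- The error bounds of [2] use short-time data, with $\alpha$ and $\gamma$ known.

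### New results

**Theorem 1 (local uniqueness).** Profiles are real-analytic. If the profiles of two arbitrary triples are proportional on a set with an accumulation point in $(0,\infty)$, then the triples are equal.

The main results are the quantitative ones that follow. For $\beta>0$ and $\Lambda\ge1$, let $\Theta(\beta,\Lambda)$ be the set of triples with

$$\alpha,\gamma\in[1/\Lambda,\Lambda],\qquad k((1-h,1))\le\Lambda h^\beta\quad(0<h\le1).$$

Atoms and singular parts are allowed. Every triple covered by [1] lies in $\Theta(1,\Lambda)$ for some $\Lambda$.

Fix a nondegenerate interval $I\subset(0,\infty)$ of observed sizes, and normalise profiles by $\int_Ig=1$. We measure the data error in the Kolmogorov distance

$$d_I(\theta,\tilde\theta)=\sup_{x>0}\Big|\int_{I\cap(0,x]}(g-\tilde g)\Big|\le\|g-\tilde g\|_{L^1(I)}.$$

For $z_0\in[0,1)$ put

$$W_{z_0}(k,\tilde k)=\int_{z_0}^1\big|m((z,1))-\tilde m((z,1))\big|\,dz=\sup_f\int f\,d(m-\tilde m),$$

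where $f$ ranges over the $1$-Lipschitz functions vanishing on $[0,z_0]$. Thus $W_0$ is the Wasserstein distance between $m$ and $\tilde m$. Finally, for $0<\varepsilon\le e^{-4}$ set

$$L=\log(1/\varepsilon),\qquad N=\begin{cases}L&\text{if $I$ is unbounded,}\\ \sqrt L&\text{if $I$ is bounded.}\end{cases}$$

**Theorem 2 (stability).** Fix $z_0\in(0,1)$. If $I=(0,\infty)$, then $z_0=0$ is also allowed. There is $C=C(\beta,\Lambda,I,z_0)$ such that all $\theta,\tilde\theta\in\Theta(\beta,\Lambda)$ with $d_I(\theta,\tilde\theta)\le\varepsilon$ satisfy

$$|\gamma-\tilde\gamma|\le \frac C{N^{2\beta}},\qquad|\alpha-\tilde\alpha|\le \frac{C\log N}{N^{2\beta}},\qquad W_{z_0}(k,\tilde k)\le \frac CN+\frac{C\log N}{N^{2\beta}}. \tag{2}$$

If both kernels vanish on $(z_1,1)$ for some $z_1<1$, then $|\gamma-\tilde\gamma|+|\alpha-\tilde\alpha|\le Ce^{-cN}$, with constants depending also on $z_1$.

**Theorem 3 (optimality).** Let $\theta_0=(1,1,k_0)$ with $k_0=2\,dz$, whose profile is $e^{-x}$. Fix $I$, $z_0\in[0,1)$ and $\eta\in(0,1/2]$. There is $c>0$ such that, for all small $\varepsilon$, there are triples $\theta_1=(1,1,k_1)$ and $\theta_2=(\alpha_2,\gamma_2,k_2)$ with the following properties.

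1. Each $k_i$ has a continuous density on $[0,1]$ with $|k_i-2|\le\eta$. Also $|\alpha_2-1|\le\eta$ and $|\gamma_2-1|\le\eta$.
2. The normalised profiles satisfy $\|g_i-g_0\|_{L^1(I)}\le\varepsilon$.
3. $W_{z_0}(k_1,k_0)\ge c/N$, $\ |\gamma_2-1|\ge c/N^2$ and $|\alpha_2-1|\ge c(\log N)/N^2$.

These triples satisfy all the hypotheses of [1] and lie in $\Theta(1,3)$. So on $\Theta(1,\Lambda)$ with $\Lambda\ge3$, the worst-case errors have exactly the following orders.

| Observed sizes | $\gamma$ | $\alpha$ | $k$, in $W_{z_0}$ |
|---|---|---|---|
| $I$ unbounded | $L^{-2}$ | $L^{-2}\log L$ | $L^{-1}$ |
| $I$ bounded | $L^{-1}$ | $L^{-1}\log L$ | $L^{-1/2}$ |

**Corollary 4 (minimax rates).** Let $\Lambda\ge3$ and let $z_0$ be as in Theorem 2. Suppose one observes $M$ independent sizes with density $g\mathbf 1_I$. As $M\to\infty$, the minimax expected errors over $\Theta(1,\Lambda)$ have the orders in the table, with $L=\log M$.

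Optimality is claimed only for $\beta=1$. When $I\ne(0,\infty)$, the kernel estimate covers the ratios $z\ge z_0$, for any fixed $z_0>0$. For binary kernels it covers the whole kernel, because the symmetry $z\mapsto1-z$ gives $W_0\le CW_{1/3}$. The kernels in Theorem 3 need not be symmetric.

The proof shows that the data determine about $N$ real moments with exponential accuracy. A double difference of the log-moments then isolates $\gamma-\tilde\gamma$, and we test it against a polynomial concentrated at scale $N^{-2}$ near $z=1$. Polynomial approximation is a classical tool in noisy moment problems [9, 10]. We also use the standard inequalities of Jackson, Markov and Bernstein, and the two-constants theorem.

## 2. The profile

Put $G(s)=\int_0^\infty x^{s-1}g(x)\,dx$ and $K(s)=\int z^{s-1}k(dz)$. Testing (1) against $x^{s-1}$, with a cutoff that is removed by dominated convergence, gives

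$$(s-2)G(s)=\alpha\gamma(1-K(s))\,G(s+\gamma),\qquad \Re s>2. \tag{3}$$

Conversely, let $g\ge0$ be nonzero, with $G$ finite and satisfying (3) for real $s>2$. Since $K(2)=1$, iterating (3) continues $G$ holomorphically to $\Re s>1$, with a finite limit at $s=1$. By Landau's theorem on transforms of nonnegative functions and monotone convergence, the integral defining $G$ converges for $s\ge1$, and (3) holds there. Every test function is a superposition of the powers $x^{2+it}$, so (1) holds and $g$ is a profile.

Write $\hat\nu(s)=\int e^{-sy}\nu(dy)$ and $\Delta_tF(s)=F(s+t)-F(s)$. Let $\mu$ be the image of $m$ under $y=-\log z$, so that $\hat\mu(s)=K(s+2)$.

For existence, let $Y=\int_0^\infty e^{-\gamma\xi_t}dt$, where $\xi$ is a compound Poisson process with Lévy measure $\alpha\mu$. The variable $Y$ has a density, and the Carmona–Petit–Yor recursion (see [4]) states that

$$\alpha(1-\hat\mu(\gamma p))\,\mathbb EY^p=p\,\mathbb EY^{p-1}<\infty\qquad(p>0).$$

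Hence $G(s)=\mathbb EY^{(s-2)/\gamma-1}$ defines a profile.

For any profile, put

$$H=\sum_{j\ge1}\frac{\mu^{*j}}j,\qquad \ell(s)=\log G(s+2).$$

Then $\hat H=-\log(1-\hat\mu)$ is finite on $(0,\infty)$ and tends to $0$ at infinity. Equation (3) becomes

$$\Delta_\gamma\ell(s)=\log s-\log(\alpha\gamma)+\hat H(s),\qquad s>0. \tag{4}$$

**Lemma 5.** With $\psi=\Gamma'/\Gamma$, for $s>0$ and $t\in\mathbb R$,

$$\ell'(s)=\frac{\psi(s/\gamma)-\log\alpha}\gamma+\int\frac{ye^{-sy}}{1-e^{-\gamma y}}H(dy), \tag{5}$$

$$\frac{|G(3+it)|}{G(3)}=\frac{|\Gamma((1+it)/\gamma)|}{\Gamma(1/\gamma)}\exp\int\frac{(1-\cos ty)e^{-y}}{1-e^{-\gamma y}}H(dy). \tag{6}$$

*Proof.* The integrals converge because $y/(1-e^{-\gamma y})\le y+1/\gamma$. Differentiating (4) shows that the two sides of (5) differ by a $\gamma$-periodic function.

Since $\ell$ is convex, $\Delta_\gamma\ell(s-\gamma)\le\gamma\ell'(s)\le\Delta_\gamma\ell(s)$. By (4),

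$$\ell'(s)=\gamma^{-1}\log\big(s/(\alpha\gamma)\big)+o(1)\qquad(s\to\infty). \tag{7}$$

The right side of (5) has the same expansion, so the periodic function is zero.

The right side of (5) is holomorphic for $\Re s>0$. By analytic continuation, $G(s+2)$ is the exponential of one of its primitives there. Integrating from $1$ to $1+it$ and taking real parts gives (6). ∎

In particular, (5) shows that the profile is unique up to a factor.

**Proof of Theorem 1.** Since $1-\cos ty\le\min(2,|t|y)$, dominated convergence shows that the integral in (6) is $o(|t|)$. By Stirling's formula, the inversion integral

$$x^3g(x)=\frac1{2\pi}\int_{\mathbb R}G(3+it)\,x^{-it}\,dt \tag{8}$$

is holomorphic for $|\arg x|<\pi/(2\gamma)$. Here and below, sectors lie on the Riemann surface of the logarithm.

Two profiles as in the theorem are therefore proportional everywhere, and have the same $\ell'$. Formula (7) determines $\gamma$ and then $\alpha$. Equation (3) determines all moments of $m$, and hence $k$. ∎

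In the rest of this section and in Sections 3 and 4, all triples lie in $\Theta(\beta,\Lambda)$. Constants depend only on $\beta,\Lambda,I,z_0$.

**Lemma 6.** Let $H_*(dy)=e^{-y/(2\Lambda)}H(dy)$, and let $\int_Ig=1$.

(a) $H_*$ has total mass at most $C$, and $H_*((0,h])\le Ch^\beta$ for all $h>0$.

(b) $G(1)\le C$, and $C^{-s}s^{s/\gamma}\le G(s)\le C^ss^{s/\gamma}$ for $s\ge3$.

(c) $|x^3g(x)|\le\exp(C\tau^{-1/\beta})$ whenever $0<\tau\le1$ and $|\arg x|\le\pi/(2\gamma)-\tau$.

*Proof.* We have $\mu((0,y])\le\Lambda y^\beta$, so $\hat\mu(s)\le Cs^{-\beta}$. At least half the mass of $\mu$ lies beyond $(2\Lambda)^{-1/\beta}$, so $\hat\mu(s)\le1-c$ for $s\ge1/(2\Lambda)$. Thus $\hat H(s)\le Cs^{-\beta}$ for these $s$. Since $H_*((0,h])\le e\,\hat H(1/h+1/(2\Lambda))$, this proves (a).

We first prove (b) and (c) under the normalisation $G(3)=1$. By (5) and (a), $\ell'(s)=\gamma^{-1}\log s+O(1)$ for $s\ge1$. Integration gives the two-sided bound in (b).

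Equation (3) at $s=1$ gives, for any $x_0>0$,

$$G(1)\le\Lambda^3G(1+\gamma)\le\Lambda^3\big(x_0^\gamma G(1)+x_0^{-2}G(3+\gamma)\big).$$

A small fixed $x_0$ yields $G(1)\le C$.

For every $h>0$, the integral in (6) is at most

$$C\int\min(|t|,1/y)\,H_*(dy)\le C(|t|h^\beta+1/h).$$

Taking $h=|t|^{-1/(1+\beta)}$ and using Stirling's formula gives

$$|G(3+it)|\le C\exp\big(-\pi|t|/(2\gamma)+C|t|^{1/(1+\beta)}\big).$$

Since $C|t|^{1/(1+\beta)}\le\tau|t|/2+C'\tau^{-1/\beta}$, formula (8) gives (c).

To change the normalisation, it remains to show $c\le\int_Ig\le C$ when $G(3)=1$. The upper bound follows from $G(1)\le C$. Suppose that $\int_Ig_j\to0$ along a sequence of such profiles. By (c) and Montel's theorem, a subsequence converges locally uniformly in a fixed sector. The limit vanishes on $I$, hence everywhere. But the probability measures $x^2g_j(x)\,dx$ are tight on $(0,\infty)$, since $G_j(1)+G_j(4)\le C$. This is a contradiction. ∎

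## 3. From the data to the moments

Assume without loss of generality that $\gamma\le\tilde\gamma$. Put

$$\delta=\tilde\gamma-\gamma,\qquad E=\ell-\tilde\ell,\qquad\vartheta=z_0/5.$$

Let $\sigma=1$ if $I$ is unbounded, and $\sigma=\gamma/(\gamma+\tilde\gamma)$ if $I$ is bounded. In both cases $\sigma\ge1/(1+\Lambda^2)$.

**Lemma 7.** There is $c_0>0$ such that, if $L$ is large, $d_I(\theta,\tilde\theta)\le e^{-L}$ and $n=\lfloor c_0L^\sigma\rfloor$, then

$$|E(s)|\le e^{-4n}\qquad\text{for }\max(1,\vartheta n)\le s\le n+2\Lambda. \tag{9}$$

*Proof.* It suffices to show that $|G(s)-\tilde G(s)|\le3e^{-5n}G(s)$ for $\max(3,\vartheta n)\le s\le2n$. Fix $[a,b]\subset I$ with $a<b$, and let $R=(Bn)^{1/\gamma}$, where $B\ge1$ is chosen next.

*Large sizes.* We use Lemma 6(b), the inequality $\tilde\gamma\ge\gamma$, and $(s+n)^{s+n}s^{-s}\le(3en)^n$. They give

$$\frac1{G(s)}\int_R^\infty x^{s-1}(g+\tilde g)\le\frac{G(s+n)+\tilde G(s+n)}{R^nG(s)}\le C^nB^{-n/\gamma}.$$

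Fix $B$ so that this is at most $e^{-5n}$. Since $(n/s)^s\le e^n$, we then also have

$$R^s\le C_1^nG(s), \tag{10}$$

with $C_1$ independent of $c_0$.

*Small sizes.* If $z_0>0$, then $s\ge\vartheta n$, and Lemma 6(b) gives, for large $n$,

$$\int_0^bx^{s-1}(g+\tilde g)\le Cb^{s-1}\le e^{-5n}G(s).$$

*Intermediate sizes, $I$ unbounded.* Integration by parts gives

$$\Big|\int_b^Rx^{s-1}(g-\tilde g)\Big|\le2e^{-L}R^{s-1}.$$

By (10), this is at most $e^{-5n}G(s)$ if $c_0$ is small. If $I=(0,\infty)$, the same bound holds with $b$ replaced by $0$. This covers the case $z_0=0$.

*Intermediate sizes, $I$ bounded.* By Lemma 6(c) and Cauchy's estimate, $g-\tilde g$ is $C$-Lipschitz on $[a,b]$. Its integral over any subinterval is at most $2e^{-L}$ in modulus. Averaging over subintervals of length $e^{-L/2}$ shows that $f(x)=x^3(g-\tilde g)(x)$ satisfies $|f|\le Ce^{-L/2}\le e^{-L/3}$ on $[a,b]$.

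Let $\gamma'=\tilde\gamma+1/\log L$. By Lemma 6(c),

$$|f|\le A_L:=\exp\big(C(\log L)^{1/\beta}\big)\qquad\text{for }|\arg x|<\pi/(2\gamma').$$

The map $\zeta=(x^{\gamma'}-b^{\gamma'})/(x^{\gamma'}+b^{\gamma'})$ sends this sector conformally onto the unit disc. The image of $[a,b]$ contains a fixed segment $[-r,0]$ with $0<r<1/2$.

Let $\omega$ be the harmonic measure of this segment in the slit disc. Comparison with $\log(1/|\zeta|)$ on the annulus $1/2\le|\zeta|<1$, and positivity on $[0,1/2]$, give $\omega(\zeta)\ge c(1-\zeta)$ for $0\le\zeta<1$.

Take $c_0\le1/B$. Then $R\le L^\Lambda$, so $R^{\gamma'}\le e^\Lambda R^{\tilde\gamma}\le e^\Lambda L^{1-\sigma}$. For $b\le x\le R$ it follows that

$$1-\zeta\ge(b/R)^{\gamma'}\ge cL^{\sigma-1}.$$

The two-constants theorem now gives

$$|f(x)|\le A_Le^{-L\omega(\zeta)/3}\le A_Le^{-cL^\sigma}\qquad(b\le x\le R),$$

with $c$ independent of $c_0$. By (10),

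$$\int_b^Rx^{s-1}|g-\tilde g|\le b^{-3}R^sA_Le^{-cL^\sigma}\le e^{-5n}G(s)$$

if $c_0$ is small and $L$ is large. ∎

## 4. From the moments to the parameters

**Proposition 8.** If $n$ is large and (9) holds, then (2) holds with $n$ in place of $N$.

*Proof.* Call a real polynomial $P=\sum p_jz^j$ *admissible* if it contains only powers with $\max(1,\vartheta n)\le j\le n$. Write $\|P\|$ for its supremum norm on $[0,1]$, and put

$$\langle P,F\rangle=\sum_jp_jF(j),\qquad\text{so that}\qquad\langle P,\hat\nu\rangle=\int P(e^{-y})\,\nu(dy).$$

The unit circle lies in the closed ellipse with foci $0,1$ and Bernstein parameter $3+2\sqrt2<6$. Bernstein's growth inequality and Cauchy's formula give

$$\sum|p_j|\le(n+1)6^n\|P\|\le12^n\|P\|. \tag{11}$$

By (9), every admissible $P$ therefore satisfies

$$|\langle P,E(\cdot+t)\rangle|\le e^{-n}\|P\|\qquad(0\le t\le2\Lambda). \tag{12}$$

**Step 0: a concentrated polynomial.** Let $q=\lfloor\beta\rfloor+2$ and $d=\lfloor n/(2q)\rfloor$. With $T_d$ the Chebyshev polynomial, set

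$$P(z)=z^{\lceil n/2\rceil}\Big(\frac{1-T_d(z)}{d^2(1-z)}\Big)^q,\qquad p(y)=P(e^{-y}).$$

On $[0,1]$ the fraction lies between $0$ and $\min\{1,2d^{-2}(1-z)^{-1}\}$, and it equals $1$ at $z=1$. So $P$ is admissible and $\|P\|=P(1)=1$. Moreover,

$$0\le p(y)\le Ce^{-y}(1+n^2y)^{-q},\qquad1-p(y)\le2n^2y. \tag{13}$$

For the first bound, consider $y\le1$ and $y\ge1$ separately. The second follows from Markov's inequality $\|P'\|\le2n^2$.

For $r>\beta$, Lemma 6(a) gives

$$\int(1+n^2y)^{-r}H_*(dy)=r\int_0^\infty\frac{H_*((0,u/n^2])}{(1+u)^{r+1}}\,du\le C_rn^{-2\beta}.$$

Taking $r=q$ and $r=q-1$ yields

$$\int p\,dH\le Cn^{-2\beta},\qquad\int yp\,dH\le Cn^{-2-2\beta}. \tag{14}$$

The same bounds hold for $\tilde H$.

**Step 1: the exponent.** The operators $\Delta_\gamma$ and $\Delta_{\tilde\gamma}$ commute. Applying (4) to both triples gives

$$\Delta_\gamma\Delta_{\tilde\gamma}E(s)=\log\frac{s+\tilde\gamma}{s+\gamma}-\int e^{-sy}(1-e^{-\tilde\gamma y})H(dy)+\int e^{-sy}(1-e^{-\gamma y})\tilde H(dy).$$

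Neither $\alpha$ nor $\tilde\alpha$ appears. The logarithm is the Laplace transform of $(e^{-\gamma y}-e^{-\tilde\gamma y})/y$, which is at least $\delta e^{-\Lambda y}$.

Apply $\langle P,\cdot\rangle$ and discard the nonnegative $\tilde H$ term. By (12)–(14),

$$c\,\delta n^{-2}\le\delta\int_0^\infty p(y)e^{-\Lambda y}dy\le4e^{-n}+\Lambda\int yp\,dH\le Cn^{-2-2\beta}.$$

Hence $\delta\le Cn^{-2\beta}$.

**Step 2: the prefactor.** Again by (4),

$$\log\frac{\tilde\alpha\tilde\gamma}{\alpha\gamma}=\Delta_{\tilde\gamma}E(s)-\hat H(s)+\widehat{\tilde H}(s)-\int_\gamma^{\tilde\gamma}\ell'(s+t)\,dt. \tag{15}$$

Formula (5) and Gauss's integral for $\psi$ give, for $\gamma\le t\le\tilde\gamma$,

$$\langle P,\ell'(\cdot+t)\rangle=\ell'(1+t)+\int\frac{(e^{-y}-p(y))e^{-ty}}{1-e^{-\gamma y}}\,\big(dy-yH(dy)\big).$$

By (13), $|e^{-y}-p(y)|\le C\min(n^2y,e^{-y})$. So the $dy$ integral is $O(\log n)$, and the other terms are $O(1)$ by Lemma 6(a).

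Applying $\langle P,\cdot\rangle$ to (15), and using $P(1)=1$, we obtain

$$\Big|\log\frac{\tilde\alpha\tilde\gamma}{\alpha\gamma}\Big|\le2e^{-n}+\int p\,d(H+\tilde H)+C\delta\log n.$$

With (14) and Step 1, this gives $|\alpha-\tilde\alpha|\le Cn^{-2\beta}\log n$.

**Step 3: the kernel.** Let $\nu=\alpha\gamma(\boldsymbol\delta_1-m)$, where $\boldsymbol\delta_1$ is the unit mass at $1$, and define $\tilde\nu$ likewise. By (3), $\int z^s\,d\nu=se^{-\Delta_\gamma\ell(s)}$. Therefore

$$\int z^s\,d\tilde\nu=e^{\Delta_{\tilde\gamma}E(s)}\,\Psi(s)\int z^s\,d\nu,\qquad\Psi(s):=e^{\ell(s+\gamma)-\ell(s+\tilde\gamma)}. \tag{16}$$

Put $\kappa=\delta/\gamma$. Let $U$ have the $\mathrm{Beta}(1,\kappa)$ law, with $U=1$ if $\kappa=0$. Integrating (5) gives

$$\Psi(s)=\frac{\alpha^\kappa}{\Gamma(1+\kappa)}\,\mathbb E[U^{s/\gamma}]\,e^{-\hat D(s)},\qquad D(dy)=\frac{e^{-\gamma y}-e^{-\tilde\gamma y}}{1-e^{-\gamma y}}H(dy).$$

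Since $u/(e^u-1)\le e^{-u/2}$, we have $0\le D\le\kappa H_*$, so $D$ has mass $O(\delta)$. Expand $e^{-\hat D}$ as a convolution series. This shows that $\Psi(s)=\int u^s\varrho(du)$ for a signed measure $\varrho$ on $[0,1]$ within $C\delta$, in total variation, of the law of $U^{1/\gamma}$. Also $\mathbb E(1-U^{1/\gamma})\le\Lambda\,\mathbb E(1-U)\le C\delta$.

Let $f$ be $1$-Lipschitz and zero on $[0,z_0]$. Write $\star$ for multiplicative convolution. The last two facts give

$$\Big|\int f\,d(\nu\star\varrho-\nu)\Big|\le C\delta. \tag{17}$$

The measure $\tilde\nu-\nu\star\varrho$ has total variation at most $C$. By (9), (11) and (16), its integral against any admissible polynomial $S$ is at most $Ce^{-n}\|S\|$ in modulus.

We claim that some admissible $S$ satisfies $\|f-S\|\le C/n$. Let $n'=\lfloor n/2\rfloor$. Jackson's theorem gives a polynomial $S_1$ of degree at most $n'$ with $\|f-S_1\|\le C/n$. If $z_0=0$, take $S=S_1-S_1(0)$. If $z_0>0$, take $S=S_1Q$, where

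$$Q(z)=\sum_{j\ge z_0n'/2}\binom{n'}jz^j(1-z)^{n'-j}.$$

Then $S$ is admissible and $0\le Q\le1$. Chebyshev's inequality for the binomial law gives $1-Q\le1/(z_0^2n')$ on $[z_0,1]$. Hence $\|f-S\|\le\|f-S_1\|+\|f(1-Q)\|\le C/n$, as claimed.

Combining this with (17) gives $|\int f\,d(\tilde\nu-\nu)|\le C(1/n+\delta)$. Finally $m-\tilde m=\tilde\nu/(\tilde\alpha\tilde\gamma)-\nu/(\alpha\gamma)$, so

$$W_{z_0}(k,\tilde k)\le C\big(1/n+\delta+|\alpha-\tilde\alpha|\big).$$

Steps 1 and 2 finish the proof. ∎

**Proof of Theorem 2.** The left sides in (2) are bounded, so we may assume that $L$ is large. Lemma 7 and Proposition 8 give (2) with $n=\lfloor c_0L^\sigma\rfloor$ in place of $N$. If $I$ is unbounded, then $n\asymp N$.

If $I$ is bounded, the estimate just obtained gives $\delta\le CL^{-c}$. Since $0\le1/2-\sigma\le C\delta$, we get $L^\sigma\asymp L^{1/2}$. So again $n\asymp N$.

For the last assertion, $H$ and $\tilde H$ are carried by $[\log(1/z_1),\infty)$. Repeat Steps 1 and 2 with $P(z)=z^n$. The integrals in (14) are now $O(e^{-cn})$. The bounds $\int pe^{-\Lambda y}dy\ge cn^{-2}$ and $|e^{-y}-p|\le C\min(n^2y,e^{-y})$ still hold. Hence $\delta+|\alpha-\tilde\alpha|\le Ce^{-cn}$. ∎

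## 5. Optimality

In this section constants depend on $\eta,I,z_0$. We construct the profile first and read off its kernel.

**Lemma 9.** Let $\alpha>0$, $1\le\gamma\le2$ and $0<\eta\le1/2$. Let $w$ be real and continuous on $[0,\infty)$, with

$$\int_0^\infty|w|\le\eta/8,\qquad\sup_{r\ge0}|rw(r)|\le\eta/8,\qquad\lim_{r\to\infty}rw(r)=0. \tag{18}$$

Then $g(x)=e^{-\alpha x^\gamma}\big(1+\hat w(\alpha x^\gamma)\big)$ is the profile of a triple $(\alpha,\gamma,k)$, where $k$ has a continuous density on $[0,1]$ and $|k-2|\le\eta$.

*Proof.* Clearly $0<g\le2e^{-\alpha x^\gamma}$. With $r=e^{\gamma y}-1$, put $u_1(y)=\gamma w(r)$ and $u_2(y)=\gamma rw(r)$, and let $u=u_1+u_2=e^{\gamma y}u_1$. By Fubini's theorem,

$$G(s)=\gamma^{-1}\alpha^{-s/\gamma}\Gamma(s/\gamma)\,(1+\hat u(s)).$$

We have $\|u_1\|_1,\|u_2\|_1\le\eta/8$ and $\|u_2\|_\infty\le\eta/4$. Define $\phi=u_2*\sum_{j\ge0}(-u_1)^{*j}$, so that

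$$\phi+\phi*u_1=u_2. \tag{19}$$

The function $\phi$ is continuous and tends to $0$ at infinity. It satisfies $\|\phi\|_\infty\le\eta/2$ and $\|\phi\|_1\le\eta/4$. Since $\hat u(s+\gamma)=\hat u_1(s)$,

$$\frac{(s-2)G(s)}{\alpha\gamma G(s+\gamma)}=\Big(1-\frac2s\Big)\frac{1+\hat u(s)}{1+\hat u_1(s)}=\Big(1-\frac2s\Big)\big(1+\hat\phi(s)\big).$$

The right side equals $1-K(s)$ for the density defined by

$$k(e^{-y})=2-\phi(y)+2\Phi(y),\qquad\Phi(y)=\int_0^y\phi. \tag{20}$$

This density extends continuously to $[0,1]$ and satisfies $|k-2|\le\eta$. Taking $s=2$ shows that $K(2)=1$. So $k$ is a kernel and (3) holds. ∎

**Proof of Theorem 3.** Let $n$ be large. We construct unnormalised profiles $g_1,g_2$ with

$$|g_i(x)-e^{-x}|\le Cn\,e^{-x-n^2/(4+4x)}\quad(x\le n),\qquad g_i(x)\le2e^{-x/2}\quad(x\ge n). \tag{21}$$

These bounds imply that $\|g_i-e^{-x}\|_{L^1(I)}$ is at most $Ce^{-cn}$ for every $I$, and at most $Ce^{-cn^2}$ for bounded $I$. Normalising on $I$ changes only the constant. So property 2 holds with $n=C_2N$ for a large fixed $C_2$, and it is enough to prove property 3 with $n$ in place of $N$.

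**Changing the kernel.** Apply Lemma 9 with $\alpha=\gamma=1$ and $w(r)=\frac\eta8e^{-r}\sin(n\sqrt r)$. A Gaussian integral gives

$$\hat w(x)=\frac{\eta\,n\sqrt\pi}{16(1+x)^{3/2}}\,e^{-n^2/(4+4x)},$$

so (21) holds.

Since $W_0\ge W_{1/2}$, we may assume $z_0>0$. Put $y_0=\log(1/z_0)$. By (20), $(m_1-m_0)((e^{-y},1))=-e^{-2y}\Phi(y)$. Hence

$$W_{z_0}(k_1,k_0)=\int_0^{y_0}e^{-3y}|\Phi(y)|\,dy.$$

Let $U_2(y)=\int_0^yu_2$. By (19), $U_2=\Phi+\Phi*u_1$, so $\|U_2\|_{L^1(0,y_0)}\le2\|\Phi\|_{L^1(0,y_0)}$.

Put $r=e^y-1$ and $A(v)=2v^3e^{-v^2}/(1+v^2)$. Two integrations by parts give, uniformly on $[0,y_0]$,

$$U_2(y)=\frac\eta8\int_0^{\sqrt r}A(v)\sin(nv)\,dv=-\frac\eta{8n}A(\sqrt r)\cos(n\sqrt r)+O(n^{-2}).$$

By $|\cos|\ge\cos^2$ and the Riemann–Lebesgue lemma, $\|U_2\|_{L^1(0,y_0)}\ge c/n$. Thus $W_{z_0}(k_1,k_0)\ge c/n$.

**Changing the rate.** Let $\eta_1\in(0,1/4]$ be a small constant, and put

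$$\kappa=\eta_1n^{-2},\qquad\gamma=\frac1{1-\kappa},\qquad\alpha=n^{-2\kappa}.$$

Then $\alpha,\gamma\to1$ as $n\to\infty$. For large $n$,

$$\gamma-1\ge\eta_1n^{-2},\qquad1-\alpha\ge\eta_1n^{-2}\log n.$$

It remains to find a profile with these parameters that satisfies (21) and has the form in Lemma 9.

For $\Re\lambda\ge0$, $\lambda\ne0$, define

$$V_0(\lambda)=n^{2-2\kappa}(\lambda-\lambda^{1-\kappa}),\qquad\chi(\lambda)=e^{-1/\lambda}\Big(\frac\lambda{1+\lambda}\Big)^4,\qquad V=V_0\,(1-\chi)^3.$$

Note that $V_0(x^\gamma/n^2)=\alpha x^\gamma-x$. Set

$$g_2(x)=\exp\big(-\alpha x^\gamma+V(x^\gamma/n^2)\big)=e^{-x}\exp\big((V-V_0)(x^\gamma/n^2)\big). \tag{22}$$

We first show that $V$ is the Laplace transform of a small function. We have

$$V_0(\lambda)=\alpha\eta_1\int_0^1\lambda^{1-\kappa t}\log\lambda\,dt.$$

In the closed right half-plane, $1-\chi$ and its first two derivatives are bounded for $|\lambda|\le1$, and are $O(1/|\lambda|)$ for $|\lambda|\ge1$. Hence, for $j=0,1,2$ and an absolute constant $C$,

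$$|V^{(j)}(\lambda)|\le C\eta_1\begin{cases}|\lambda|^{1/2-j},&|\lambda|\le1,\\|\lambda|^{-3/2},&|\lambda|\ge1.\end{cases} \tag{23}$$

Let $v(r)=\frac1{2\pi}\int_{\mathbb R}e^{ir\xi}V(i\xi)\,d\xi$. This function is real, continuous and bounded by $C\eta_1$. Closing the contour in the right half-plane shows that it vanishes for $r<0$.

For $r\ge1$, one integration by parts gives

$$|v(r)|\le r^{-1}\Big|\int_{\mathbb R} e^{ir\xi}V'(i\xi)\,d\xi\Big|.$$

By (23), the range $|\xi|\le1/r$ contributes $O(\eta_1r^{-1/2})$ to this integral. After a second integration by parts, so does the range $|\xi|>1/r$. Therefore

$$|v(r)|\le C\eta_1(1+r)^{-3/2}\qquad(r\ge0).$$

By Fourier inversion, $\hat v=V$ on the imaginary axis. Both functions are holomorphic in the right half-plane and continuous on its closure, so they agree there.

The convolution of $(1+r)^{-3/2}$ with itself on $[0,\infty)$ is at most $C(1+r)^{-3/2}$. So $v_1=\sum_{j\ge1}v^{*j}/j!$ is continuous, satisfies $|v_1|\le C\eta_1(1+r)^{-3/2}$, and has $1+\hat v_1=e^V$.

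Fix $\eta_1$ so small that $v_1$ satisfies (18). Then $w(r)=\alpha n^2v_1(\alpha n^2r)$ also satisfies (18), and

$$g_2(x)=e^{-\alpha x^\gamma}\big(1+\hat w(\alpha x^\gamma)\big).$$

Lemma 9 provides the kernel $k_2$. This formula also gives the second bound in (21).

Finally, let $x\le n$. For large $n$ we have $x^\gamma\le2x$, so $\lambda=x^\gamma/n^2\le1$. Hence

$$|(V-V_0)(\lambda)|\le3\chi(\lambda)|V_0(\lambda)|\le Ce^{-1/\lambda}\le Ce^{-n^2/(2x)}.$$

By (22), this gives the first bound in (21). ∎

## 6. Proof of Corollary 4

*Upper bounds.* Let $F_\theta$ be the distribution function of $g\mathbf 1_I$, and let $\hat F$ be the empirical distribution function. The family $\{F_\theta:\theta\in\Theta(1,\Lambda)\}$ is separable in the supremum norm. Fix a dense sequence of triples, and let $\hat\theta$ be its first element with

$$\|F_{\hat\theta}-\hat F\|_\infty\le\inf_{\theta'\in\Theta(1,\Lambda)}\|F_{\theta'}-\hat F\|_\infty+1/M.$$

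The Dvoretzky–Kiefer–Wolfowitz inequality states that $\mathbb P(\|\hat F-F_\theta\|_\infty>t)\le2e^{-2Mt^2}$. Hence $d_I(\hat\theta,\theta)\le3M^{-1/4}$ outside an event of probability at most $2e^{-2\sqrt M}$. The three losses are bounded, so Theorem 2 gives the upper bounds.

*Lower bounds.* Apply Theorem 3 with $\varepsilon=1/M$ and $\eta=1/2$. The laws of the sample under $\theta_0$ and $\theta_i$ are at total variation distance at most $1/2$. Each loss satisfies the triangle inequality. By Le Cam's two-point argument, any estimator has, at $\theta_0$ or at $\theta_i$, expected loss at least a quarter of the distance between them. Take $i=1$ for the kernel, and $i=2$ for $\alpha$ and $\gamma$. ∎
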